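# The leading correction to the Landau-Zener model for output coupling of Bose condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the error of the Landau-Zener model for a Bose condensate released from a magnetic trap by a chirped radiofrequency field. Starting from the Gross-Pitaevskii equation, we prove that the leading correction to the spin populations is of order $|\lambda|^{-3/2}$ in the chirp speed $\lambda$. Its coefficient is obtained in terms of Coulomb wave functions, for any spin and any value of the Landau-Zener parameter. The trap, the repulsion and gravitation enter only through the mean square magnetic force. The correction changes sign with the chirp direction and vanishes for the trapped fraction.

---

Radiofrequency (rf) spin flips have served to extract atoms from trapped condensates since the first atom laser experiments [1,2]. When the rf frequency is swept through resonance, the populations are usually calculated from the multistate Landau-Zener (MLZ) model [3,4], in which the atoms are held at rest. In reality an atom starts to move as soon as its spin begins to turn.

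Martikainen and Suominen [5] estimated when this motion can be ignored. For chirp speed $\lambda$ and rf coupling $\Omega$ they required $\lambda^2/\Omega$ to be much larger than $\omega^3$ for a weakly interacting gas, $\omega^2\mu/\hbar$ in the Thomas-Fermi limit, and $mg^2/\hbar$ when gravitation dominates. Here $\omega$ is the trap frequency and $\mu$ the chemical potential. They traced the dependence on the chirp direction seen in their one-dimensional simulations to a second encounter of the atoms with the resonance, called a reunion.

Later studies have treated losses from static rf-dressed traps [6], accelerated spin-orbit coupled condensates [7], and nonlinear Landau-Zener formulas for coupled modes and semiclassical wave packets [8,9]. Some amplitudes of linear multilevel crossings are known exactly [10]. To our knowledge, the deviation from the MLZ model in the chirped coupler has not been calculated.

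In this paper we replace the order-of-magnitude conditions by an asymptotic formula for the deviation, with an estimate of the remainder. It holds for the full Gross-Pitaevskii (GP) equation in up to three dimensions. We also give a cruder bound which holds for any pulse and any strength of the repulsion.

Consider an atom with spin $F$, and put $n=2F$. We label its states $|j\rangle$, $j=0,\dots,n$, by the number of spin flips, so that $Z=S_z-F$ has the eigenvalues $-j$. For $F=1$ the labels $j=0,1,2$ correspond to $M=-1,0,+1$. The state $|0\rangle$ is trapped by the potential $FU=\frac12m\sum_i\omega_i^2x_i^2$. In the rotating wave approximation the spin Hamiltonian is

$$h=(U-\hbar\lambda t)Z+\hbar\Omega f(t)S_x,\qquad -T\le t\le T. \tag{1}$$

The real envelope $f$ is smooth, equals one on a plateau $|t|\le T_1$, and vanishes with all its derivatives at $\pm T$. The MLZ populations have the generating function [3,4]

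$$\sum_jP_j^{\rm LZ}\zeta^j=w^n,\qquad w=q+(1-q)\zeta,\qquad q=e^{-\pi\Gamma},\qquad \Gamma=\frac{\Omega^2}{2|\lambda|}. \tag{2}$$

As in Ref. [5] we take all scattering lengths to be equal. The GP equation in $d\le3$ dimensions then reads

$$i\hbar\,\partial_t\Psi=\Big[\frac{\mathbf p^2}{2m}+W+C|\Psi|^2+h\Big]\Psi,\qquad W=FU+mgz+{\rm const}, \tag{3}$$

with $C\ge0$. Initially $\Psi=\phi|0\rangle$, where $\phi$ is the real, normalised ground state, which is smooth and rapidly decaying. The constant in $W$ is chosen so that $(\mathbf p^2/2m+W+C\phi^2)\phi=0$. We denote the populations at $t=T$ by $P_j$, and define

$$\Lambda=\frac1{m\hbar}\int|\nabla U|^2\phi^2\,d^dx. \tag{4}$$

Our main result is the following. *Fix the spin, the trap, $g$, $C$, the envelope and $\Gamma>0$. Then, as $|\lambda|\to\infty$,*

$$\sum_jP_j\zeta^j=w^n+{\rm sgn}(\lambda)\frac{\Lambda\,c(\Gamma)}{|\lambda|^{3/2}}\binom n2\zeta(\zeta-1)w^{n-2}+O\big(\lambda^{-2}\ln|\lambda T^2|\big), \tag{5}$$

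*where*

$$c(\Gamma)=\frac{\Gamma q(1-q)}{\sqrt2}J(\Gamma),\qquad J(\Gamma)=\int_0^\infty\frac{r-\mathcal F(r)\mathcal G(r)}{r^{5/2}}\,dr>0. \tag{6}$$

Here $\mathcal F$ and $\mathcal G$ are the regular and irregular $s$-wave Coulomb functions with Sommerfeld parameter $\Gamma/2$ [11]. They solve

$$\psi''+(1-\Gamma/r)\psi=0 \tag{7}$$

and have unit amplitude at infinity, where $\psi_+=\mathcal G+i\mathcal F$ is the outgoing wave. At the origin $\mathcal F\simeq\mathcal Cr$ and $\mathcal G(0)=1/\mathcal C$, with $\mathcal C>0$. For $F=1$, Eq. (5) gives, up to the same remainder,

$$P_0=q^2,\qquad P_1=2q(1-q)-\delta P,\qquad P_2=(1-q)^2+\delta P,\qquad \delta P={\rm sgn}(\lambda)\frac{\Lambda c(\Gamma)}{|\lambda|^{3/2}}. \tag{8}$$

The proof has three parts. We first describe the spin of an atom at rest, then reduce the GP problem to one time integral, and finally evaluate that integral. We set $\hbar=m=1$, take $\lambda>0$ for the moment, and write

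$$\varepsilon=\lambda^{-1/2},\qquad \sigma(t)=\frac{\varepsilon}{\varepsilon+|t|},\qquad \ell=\ln(1/\varepsilon).$$

Note that $\varepsilon=O(\sigma)$ during the pulse. For a matrix depending on $t$ and on the value $u$ of $U$, the symbol $O(a)$ means that the matrix and each of its $u$-derivatives are bounded by $a$ times a polynomial in $|u|$, independent of $t$ and $\lambda$. For a wave function it means that each norm $\|\Psi\|_k=\sum_{|\alpha|+|\beta|\le k}\|x^\alpha\partial^\beta\Psi\|_{L^2}$ is bounded by a constant times $a$. Only finitely many derivatives are used.

We begin with the atom at rest. Let $\mathsf V(s)$ be a unitary solution of the ideal problem

$$i\mathsf V'=\mathsf h\mathsf V,\qquad \mathsf h=-sZ+\sqrt{2\Gamma}\,S_x,$$

which becomes diagonal as $s\to-\infty$. Let $\mathsf S$ be its scattering matrix, so that $\mathsf V\mathsf S^\dagger$ becomes diagonal as $s\to+\infty$. We define

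$$\mathsf b=\mathsf V^\dagger\mathsf h\mathsf V,\qquad \mathsf S_-=1,\qquad \mathsf S_+=\mathsf S,\qquad Z_\pm=\mathsf S_\pm^\dagger Z\mathsf S_\pm,\qquad \Pi_j=\mathsf S^\dagger|j\rangle\langle j|\mathsf S .$$

Then $(\Pi_j)_{00}=P_j^{\rm LZ}$.

For the actual pulse, let $V(t,u)$ solve $i\partial_tV=hV$ with $V(0,u)=\mathsf V(-\varepsilon u)$, and put $B=iV^\dagger\partial_uV$. On the plateau we have exactly $V=\mathsf V(s)$ and $B=-\varepsilon\mathsf b(s)$, where $s=t/\varepsilon-\varepsilon u$. Since $\partial_tB=V^\dagger ZV$, induction on the number of $u$-derivatives gives

$$V=O(1),\qquad \partial_tB=O(1),\qquad B=O(\varepsilon+|t|)=O(\varepsilon/\sigma). \tag{9}$$

For $\pm t\ge0$ we split $B=tZ_\pm+B_d+B_o$, where $B_d$ is diagonal and $B_o$ off-diagonal in the eigenbasis of $Z_\pm$. We claim that

$$B_d=O(\varepsilon\sigma),\qquad B_o=O(\varepsilon\sigma^2),\qquad \int_{\pm T}^tB_o\,dt'=O(\varepsilon^2\sigma^3), \tag{10}$$

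$$V(\pm T,u)\,\mathsf S_\pm^\dagger\ \text{ is diagonal up to }O(\varepsilon^5). \tag{11}$$

It is enough to consider $|u|\le1/\varepsilon$, since otherwise any power of $\varepsilon$ can be absorbed in the polynomial. We may also assume that $\tau=t/\varepsilon$ exceeds a fixed constant in modulus, since the remaining interval is covered by Eq. (9).

We use the standard superadiabatic iteration [12]. A function is said to have order $a$ if its derivatives of total degree $k$ in $\tau$ and $\varepsilon u$ are bounded by a constant times $|\tau|^{a-k}$, uniformly in $\varepsilon$. The envelope $f(\varepsilon\tau)$ has order zero. Suppose that the generator of the $\tau$-evolution has been brought to the form $-sZ+D+E$, with $D$ diagonal of order $-1$ and $E$ off-diagonal of order $-a$. This holds initially with $D=0$ and $a=0$. The equation $i[L,-sZ]=E$ has a Hermitian solution $L$ of order $-a-1$. The transformation $e^{iL}$ removes $E$ and creates only terms of order $-a-1$ or lower. After $N$ steps,

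$$V=R\,e^{-i\Theta}Y,\qquad \Theta=-\tfrac12s^2Z+\vartheta,\qquad \partial_\tau\vartheta=D,\qquad i\partial_\tau Y=e^{i\Theta}Ee^{-i\Theta}Y. \tag{12}$$

Here $R-1$ has order $-1$, $E$ has order $-N$, and $R=1$ at $t=\pm T$.

On the plateau all factors in Eq. (12) are the functions of $s$ belonging to the ideal problem. We choose the constants in $\vartheta$ so that the ideal $Y$ tends to $\mathsf S_\pm$. Outside the plateau $|\tau|$ is of order $1/\varepsilon$, and so is the length of the $\tau$-interval. Integrating Eq. (12) therefore gives

$$\partial_u\Theta=tZ+O(\varepsilon\sigma),\qquad Y=\mathsf S_\pm+O(\sigma^{N-1}),\qquad \partial_uY=O(\varepsilon\sigma^{N-2}).$$

For $N\ge6$ this proves Eq. (11). It also gives

$$\mathsf S_\pm B\mathsf S_\pm^\dagger=\partial_u\Theta+i\,e^{i\Theta}R^\dagger(\partial_uR)e^{-i\Theta}+O(\varepsilon\sigma^{N-2}). \tag{13}$$

The matrix $R^\dagger\partial_uR$ is $\varepsilon$ times a function of order $-2$, which proves the first two estimates in Eq. (10). Its off-diagonal elements are multiplied by phases whose $\tau$-derivatives have size $|\tau|$. One integration by parts proves the third estimate.

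We now turn to the GP equation, and first show that $\Psi=O(1)$. The terms containing $\lambda$ and $\Omega$ commute with $x^\alpha\partial^\beta$. The commutator of $x^\alpha\partial^\beta$ with the remaining linear terms has degree at most $|\alpha|+|\beta|$, because the potentials are quadratic. For $k\ge2$ the norm $\|\cdot\|_k$ controls products. Hence, if $\Psi_a$ solves Eq. (3) with a residual $\mathcal R$, Gronwall's inequality gives

$$\|\Psi-\Psi_a\|_k(t)\le K\Big[\|\Psi-\Psi_a\|_k(-T)+\int_{-T}^t\|\mathcal R\|_k\,dt'\Big]. \tag{14}$$

The constant $K$ depends on bounds for $\Psi$ and $\Psi_a$, but not on $\lambda$. If $\Psi_a$ is bounded and the bracket is small, a continuity argument shows that $\Psi$ exists and is bounded up to $t=T$.

Let $\Psi_1$ equal $\phi|0\rangle$ for $t\le0$, and solve Eq. (3) with $h$ replaced by $UZ_+$ for $t>0$. In the eigenbasis of $Z_+$ this is the GP system without rf field. A defocusing cubic equation with a quadratic potential of either sign has global solutions for $d\le3$, and these keep their norms $\|\cdot\|_k$ finite [13]. The same proof applies to the system: the Strichartz estimates hold for each component, and energy conservation gives $\frac d{dt}\|x\Psi_1\|\le\|\nabla\Psi_1\|\le K(1+\|x\Psi_1\|)$.

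Take $\Psi_a=V(t,0)\Psi_1$, with a suitable constant phase. By Eq. (12) we have $V^\dagger ZV-Z_\pm=O(\sigma)$, so the residual is $O(\sigma)$. Since $\int\sigma\,dt\to0$, we obtain $\Psi=O(1)$.

Next we remove the spin Hamiltonian by writing $\Psi=V(t,U(\mathbf x))\Phi$. The interaction is invariant under this rotation, and we find the exact equation

$$i\partial_t\Phi=\mathcal H\Phi,\qquad \mathcal H=\tfrac12(\mathbf p-B\nabla U)^2+W+C|\Phi|^2. \tag{15}$$

By Eq. (9), both $\Phi$ and $\partial_t\Phi$ are $O(1)$. Put $\delta=\Phi-\phi|0\rangle$ and $Q=1-|0\rangle\langle0|$.

Since $Z|0\rangle=0$, Eq. (10) gives $B|0\rangle=O(\varepsilon\sigma)$ for $t\le0$. Together with Eq. (11) this shows that, after removal of a constant phase, $\delta(-T)=O(\varepsilon^2)$ and $Q\Phi(-T)=O(\varepsilon^5)$. The residual of $\Psi_a=V\phi|0\rangle$ is $O(\varepsilon\sigma)$ for $t\le0$ and $O(\varepsilon+t)$ for $t\ge0$. Equations (14) and (15) now give

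$$\delta=O(\varepsilon^2\ell)\quad(t\le0),\qquad\quad \delta=O(\varepsilon^2\ell+t^2),\quad\partial_t\delta=O(\varepsilon+t)\quad(t\ge0). \tag{16}$$

Before the crossing the flipped components obey the sharper estimate

$$Q\Phi=O(\varepsilon^2\sigma^3)\qquad(t\le0). \tag{17}$$

To see this, regard $|\Phi|^2$ as a given potential and let $\mathcal U(t,t')$ be the propagator of $\mathcal H$. By the linear version of Eq. (14) and by Eq. (9), both $\mathcal U$ and $\partial_{t'}\mathcal U=i\mathcal U\mathcal H$ preserve our estimates. Duhamel's formula reads

$$Q\Phi(t)=O(\varepsilon^5)-i\int_{-T}^t\mathcal U(t,t')[Q,\mathcal H]\Phi\,dt'.$$

Now $[Q,B]=[Q,B_o]$ and $[Q,B^2]=\{B,[Q,B_o]\}$. Every term of the integrand therefore contains a factor $B_o$ or $\partial_uB_o$, and the other factors have bounded time derivatives. We integrate that factor by parts, using Eq. (10) and $\sigma(t')\le\sigma(t)$. This gives Eq. (17).

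By Eq. (11), the expectation value $\langle\Phi,\Pi_j\Phi\rangle$ equals $P_j^{\rm LZ}$ at $t=-T$ and $P_j$ at $t=T$, up to $O(\varepsilon^5)$. The trap, gravitation and the mean field all commute with $\Pi_j$. Thus, with $G=i[B,\Pi_j]$,

$$P_j-P_j^{\rm LZ}=\int_{-T}^T\langle\Phi,\mathcal K\Phi\rangle\,dt+O(\varepsilon^5),\qquad \mathcal K=-\tfrac12\{\mathbf p,G\nabla U\}+\tfrac12|\nabla U|^2\{B,G\}. \tag{18}$$

We show that $\Phi$ can be replaced here by $\phi|0\rangle$ with an error $O(\varepsilon^4\ell)$.

For $t\le0$ the coefficients of $\mathcal K$ are $O(\varepsilon/\sigma)$. Their $00$ elements are only $O(\varepsilon\sigma^2)$, because $G_{00}$ and $\{B,G\}_{00}=i[B^2,\Pi_j]_{00}$ each contain a factor $B_o$. By Eqs. (16) and (17) the error in the integrand is

$$O(\varepsilon\sigma^2\cdot\varepsilon^2\ell)+O\big((\varepsilon/\sigma)\cdot\varepsilon^2\sigma^3\big),$$

and its time integral is $O(\varepsilon^4\ell)$.

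For $t\ge0$ we have $G=i[B_o,\Pi_j]$, since $\Pi_j$ is a spectral projector of $Z_+$. The error has the form $\int{\rm tr}(GX)\,d^dx$. The matrix $X$ is built from $\Phi$, $\delta$, their gradients, $\nabla U$ and $B$, and each of its terms contains $\delta$ or $\nabla\delta$. By Eq. (16), $X(0)=O(\varepsilon^2\ell)$ and $\partial_tX=O(\varepsilon+t)$. Integration by parts with Eq. (10) bounds the time integral of the error by a constant times

$$\varepsilon^4\ell+\int_0^T\varepsilon^2\sigma^3(\varepsilon+t)\,dt=O(\varepsilon^4\ell).$$

After the replacement the first term of $\mathcal K$ does not contribute, since $\phi$ and $G_{00}$ are real. The second term gives $\frac12\int\phi^2|\nabla U|^2\,i[B^2,\Pi_j]_{00}\,d^dx$. Its integral over $|t|>T_1$ is $O(\varepsilon^5)$, again by integrating $B_o$ by parts. On the plateau we substitute $B=-\varepsilon\mathsf b(s)$. For large $|s|$ the integrand then consists of oscillating terms of order $-1$, so that extending the integral to the whole line costs $O(\varepsilon^5)$. The dependence on $u$ drops out, and we arrive at

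$$P_j=P_j^{\rm LZ}+\Lambda\varepsilon^3c_j+O(\varepsilon^4\ell),\qquad c_j=\int_{-\infty}^\infty{\rm Im}\,(\Pi_j\mathsf b^2)_{00}\,ds. \tag{19}$$

For $\lambda<0$, the function $e^{i\pi Z}\Psi^*$ obeys Eq. (3) with a positive chirp and with the signs of $U$ and of $\mathbf p^2/2+W+C|\Psi|^2$ reversed. All the estimates remain valid, and the $B^2$ term changes sign. This produces the factor ${\rm sgn}(\lambda)$.

It remains to calculate $c_j$. Following Majorana [3], we represent the atom by $n$ spins $1/2$. Let $b$ and $\Pi$ denote $\mathsf b$ and $\Pi_0$ for one of them. Then $\mathsf b$ is a sum of $n$ copies of $b$, and $\sum_j\zeta^j\Pi_j$ is a product of $n$ copies of $\Pi+\zeta(1-\Pi)$. Direct calculation with the $2\times2$ matrix $\mathsf h$ gives

$$b^2=sb+\Gamma/2,\qquad b'''+(s^2+2\Gamma)b'-sb=\Gamma. \tag{20}$$

We introduce $\beta=b_{00}$, which is real, together with $y=(\Pi b)_{00}$ and $\chi={\rm Im}\,y$. For real $\zeta$, the one-spin and two-spin terms of $\mathsf b^2$ give

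$$\sum_jc_j\zeta^j=n(1-\zeta)w^{n-1}\!\int\! s\chi\,ds+n(n-1)(1-\zeta)w^{n-2}\!\int\!\big[(1-\zeta)\,{\rm Im}\,y^2+2\zeta\beta\chi\big]ds. \tag{21}$$

We use the Fourier transform $\hat y(k)=(2\pi)^{-1}\int y\,e^{iks}ds$. That this reduces the Landau-Zener Bloch equations to a confluent hypergeometric equation was observed by Benza and Strini [14]. Here Eq. (20) gives

$$k\hat y''+3\hat y'+(k^3-2\Gamma k)\hat y=-i\Gamma q\,\delta(k), \tag{22}$$

where $\delta(k)$ is the Dirac function. The same equation without the factor $q$ holds for $\hat\beta$. On either side of $k=0$, the functions $k^2\hat y$ and $k^2\hat\beta$ therefore solve Eq. (7) in the variable $r=k^2/2$.

The proper solutions are selected by Eq. (13), in which $N$ is arbitrary. As $s\to\pm\infty$, the diagonal elements of $\mathsf S_\pm b\mathsf S_\pm^\dagger+sZ$ are real, nonoscillating and of order $-1$. The $01$ element is $e^{-is^2/2}$ times a nonoscillating amplitude of order $-2$, and the $10$ element is its conjugate. The function $y$ contains only the $01$ element for $s\to+\infty$ and only the $10$ element for $s\to-\infty$. Hence $y$ is square integrable, and its oscillating part is proportional to $e^{-is|s|/2}$.

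For $k<0$ the phase $ks-s|s|/2$ has no stationary point, so $k^2\hat y\to0$ as $k\to-\infty$. No nonzero solution of Eq. (7) decays, and thus $\hat y=0$ for $k<0$. For $k>0$ square integrability excludes $\mathcal G$. The source term in Eq. (22) requires $2\hat y(0^+)=-i\Gamma q$. With the step function $\theta$ we obtain

$$\hat y=-i\Gamma q\,\theta(k)\frac{\mathcal F}{\mathcal Ck^2},\qquad \hat\chi=-\frac{\Gamma q}2\frac{\mathcal F}{\mathcal Ck^2}. \tag{23}$$

Since $\hat y$ is one-sided, $\int y^2ds=0$. Since $\chi$ is even, $\int s\chi\,ds=0$. Only the last term of Eq. (21) survives.

The function $\beta$ oscillates only for $s\to+\infty$. For large positive $k$ the single stationary point $s=k$ gives $k^2\hat\beta=a(k)e^{ik^2/2}+o(1)$, with a slowly varying amplitude $a$. Therefore $k^2\hat\beta$ is a multiple of the outgoing wave $\psi_+$. The difference $\beta_1=\beta-(1-q)s\,\theta(s)$ is square integrable, and the subtracted term has the transform $-(1-q)/2\pi k^2$ for $k\ne0$. This fixes the multiple:

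$$\hat\beta_1=\frac{1-q}{2\pi}\,\frac{1-\mathcal C\psi_+}{k^2}\qquad(k>0).$$

Parseval's identity gives $\int\beta_1\chi\,ds=4\pi\int_0^\infty\hat\chi\,{\rm Re}\,\hat\beta_1\,dk$. For the subtracted term we use

$$\int_0^\infty s\chi\,ds=\int_0^\infty\!ds\int_s^\infty\chi\,ds'=2\int_0^\infty\frac{\hat\chi(0)-\hat\chi(k)}{k^2}\,dk,$$

where the inner integral is $O(s^{-3})$. Adding the two parts, and using $\hat\chi(0)=-\Gamma q/4$, we find

$$\int\beta\chi\,ds=-\Gamma q(1-q)\int_0^\infty\frac{k^2/2-\mathcal F\mathcal G}{k^4}\,dk=-\frac{c(\Gamma)}4. \tag{24}$$

Equations (19), (21) and (24) give Eq. (5).

To prove that $J>0$ we need the decrease of $|\psi_+|$, a property of a type known for Bessel-like equations [15]. On the half-line $r+i\xi$, $\xi\ge0$, the outgoing wave decays and obeys $\partial_\xi^2\psi_+=[1-\Gamma/(r+i\xi)]\psi_+$. Multiplying by $\psi_+^*$, integrating and taking the imaginary part, we get

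$$\frac12\frac{d}{dr}|\psi_+|^2=-\int_0^\infty\frac{\Gamma\xi}{r^2+\xi^2}|\psi_+(r+i\xi)|^2d\xi<0.$$

By the Wronskian relation the phase of $\psi_+$ is $\varphi=\int_0^r|\psi_+|^{-2}dr'$. Hence

$$|\mathcal F\mathcal G|=\tfrac12|\psi_+|^2|\sin2\varphi|\le|\psi_+|^2\varphi<r.$$

The integrand of $J$ is positive, and the proof is complete.

We now discuss the validity conditions which follow from Eq. (5), with the units restored. For $\Gamma\to0$ we have $\mathcal F\mathcal G\to\frac12\sin2r$. For $\Gamma\to\infty$ at fixed $x=2\sqrt{\Gamma r}$ we have $\mathcal F\mathcal G/r\to2I_1(x)K_1(x)$ [11]. The bound $|\mathcal F\mathcal G|<r$ and the series at the origin justify taking these limits under the integral. Since $\int_0^\infty(1-2I_1K_1)x^{-2}dx=4/3$, we find

$$J(0)=\tfrac43\sqrt\pi,\qquad J\sim\tfrac{16}3\sqrt\Gamma\quad(\Gamma\to\infty).$$

Thus $c(\Gamma)$ is bounded and vanishes at both ends. At leading order, small absolute errors require only

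$$|\lambda|^{3/2}\gg\Lambda, \tag{25}$$

whatever the rf amplitude. For $F=1$ the relative corrections to the small populations are

$$\frac{\delta P}{P_2^{\rm LZ}}\simeq\frac{4\,{\rm sgn}(\lambda)}{3\sqrt{2\pi}}\frac{\Lambda}{|\lambda|^{3/2}}\quad(\Gamma\ll1),\qquad\quad \frac{\delta P}{P_1^{\rm LZ}}\simeq\frac23\frac{\Lambda\Omega^3}{\lambda^3}\quad(\Gamma\gg1). \tag{26}$$

As an independent check, second-order perturbation theory for a uniform force gives $P_2\propto|\int_0^\infty e^{i(\lambda v^2/4-\Lambda v^3/12)}dv|^2$, where $v$ is the time between the two flips. Its expansion in $\Lambda$ reproduces the first formula.

The small parameter of Ref. [5] is, up to numerical factors, $\Lambda\Omega/\lambda^2$. It has the correct size for $\Gamma\sim1$. However, the relative error of $P_2$ exceeds it by a factor of order $\Gamma^{-1/2}$ for weak coupling, and that of $P_1$ by a factor of order $\Gamma$ for strong coupling. No bound on the relative errors by a constant times this parameter can therefore hold for all $\Gamma$.

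The chirp direction matters already at leading order, without any reunion. Since $c>0$, a positive chirp increases the antitrapped population for every $\Gamma$, and a negative chirp decreases it. A flipped atom is pushed towards larger $U$. It follows the resonance in the first case and moves away from it in the second.

The trapped fraction has no correction of order $|\lambda|^{-3/2}$ for any spin, as one sees by setting $\zeta=0$ in Eq. (5). This is the asymptotic counterpart, for an interacting gas, of the Brundobler-Elser and no-go rules of linear crossings [10]. The one-sided spectrum in Eq. (23) plays the role of the complex-time argument used there. The trapped fraction is consequently the best population for calibrating $\Omega$.

Gravitation only displaces the ground state, by $g/\omega_z^2$. Equation (4) then gives

$$F^2\Lambda=\frac{mg^2}\hbar+\frac m\hbar\sum_i\omega_i^4\,{\rm Var}(x_i). \tag{27}$$

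The last term equals $\frac12\sum_i\omega_i^3$ for $C=0$. In the Thomas-Fermi approximation it equals $\frac2{d+4}(\mu/\hbar)\sum_i\omega_i^2$, with $\mu$ measured from the trap bottom. The three scales of Ref. [5] are thus limits of one quantity, in which gravitation and confinement add.

The constant in the remainder of Eq. (5) depends on the condensate. For short pulses there is also a fully explicit bound. Take arbitrary time-dependent detuning and coupling for $0\le t\le t_p$, and a smooth solution starting from $\phi|0\rangle$. Let $P_j^{\rm rest}$ be the populations for atoms held at rest, averaged over $\phi^2$, and put $\nu=\sqrt2\max_i\omega_i$. Then, for every $C\ge0$,

$$|P_j-P_j^{\rm rest}|\le F^2\Lambda\,\frac{\sinh2\nu t_p-2\nu t_p}{4\nu^3}. \tag{28}$$

For $\nu t_p\ll1$ the right-hand side reduces to $\frac13F^2\Lambda t_p^3$.

To prove this, set $\hbar=m=1$ again. The GP energy without $h$ exceeds its initial value by [16]

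$$\tfrac12v^2=\tfrac12\|\phi\nabla(\Psi/\phi)\|^2+\tfrac C2\big\||\Psi|^2-\phi^2\big\|^2 ,$$

which defines $v\ge0$. For Hermitian $A$ the current ${\rm Im}(\Psi^\dagger A\nabla\Psi)$ is unchanged if $\nabla\Psi$ is replaced by $\phi\nabla(\Psi/\phi)$, whose norm is at most $v$. Put $a=\||\nabla U|\Psi\|$. The energy balance $v\dot v=-\int\nabla U\cdot{\rm Im}(\Psi^\dagger Z\nabla\Psi)\,d^dx$ gives $\dot v\le2Fa$, and the continuity equation gives $\dot a\le\nu^2v/2F$. Hence

$$a\le\sqrt\Lambda\cosh\nu t,\qquad v\le2F\sqrt\Lambda\,\nu^{-1}\sinh\nu t.$$

Now let $A(t,u)$ be the projector which solves $\partial_tA+i[h,A]=0$ with $A(t_p)=|j\rangle\langle j|$. Its expectation value is $P_j^{\rm rest}$ at $t=0$ and $P_j$ at $t=t_p$. Since $\|[Z,A]\|\le F$, we have $\|\partial_uA\|\le F(t_p-t)$, and so

$$\Big|\frac{d\langle A\rangle}{dt}\Big|=\Big|\int\nabla U\cdot{\rm Im}(\Psi^\dagger\partial_uA\,\nabla\Psi)\,d^dx\Big|\le F(t_p-t)\,av.$$

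Integration gives Eq. (28).

In summary, we have derived the size and the sign of the leading deviation from the multistate Landau-Zener model for a chirped output coupler, including the repulsion and gravitation. The result assumes equal scattering lengths and is asymptotic in the chirp speed. We have not shown that its remainder is uniform in $\Gamma$, $C$ or the pulse length, and it does not describe pulses long enough for a substantial reunion.
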